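\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{mechanism}[theorem]{Mechanism}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Lots}{\mathrm{Lots}}
\newcommand{\Bundle}{\mathrm{Bundle}}
\newcommand{\Tariff}{\mathrm{Tariff}}
\newcommand{\Auction}{\mathrm{Auction}}

\title{Private Budgets Do Not Ruin Simple Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buyers in online marketplaces usually have spending limits that the seller does not observe. This paper asks whether simple multi-item mechanisms remain approximately revenue-optimal for such buyers. Cheng, Gravin, Munagala and Wang proved that they do for one additive buyer whose budget is public or has a monotone hazard rate. They left open the cases of general budget distributions and of several buyers. We settle both questions at once. For any number of XOS buyers with independent items, and private budgets drawn independently from arbitrary finitely supported distributions, the better of two sequential pricing mechanisms is a $74$-approximation to the optimal Bayesian revenue. One sells lotteries on individual items. The other is a two-part tariff that a buyer may accept in part. For subadditive buyers we obtain a constant factor by replacing the tariff with simultaneous all-pay auctions, and this guarantee holds in every equilibrium. Partial acceptance is needed: if the entry fee must be paid in full, a factor $\Omega(\log\log m)$ can be lost with one additive buyer and $m$ items.
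\end{abstract}

\section{Introduction}

What a buyer is willing to pay and what he is able to pay are often different numbers. An advertiser may value a collection of impressions far above the funds set aside for his campaign, and a firm bidding for spectrum is limited by what it can borrow. The seller rarely knows these limits. She must therefore screen buyers by their budgets as well as by their values.

Without budgets, the theory of simple mechanisms is well developed. Myerson~\cite{Myerson} found the optimal auction for one item. With several items optimal mechanisms are complicated, but for an additive buyer with independent values, the better of item pricing and grand bundling earns a constant fraction of the optimum~\cite{BILW}. Item prices and entry fees do the same for many XOS buyers~\cite{CZ}, and simultaneous auctions do so for many subadditive buyers~\cite{CCW}.

Our aim is to determine \emph{whether these guarantees survive private budgets}. The closest answer is due to Cheng, Gravin, Munagala and Wang~\cite{CGMW}. They consider one additive buyer, and show that item pricing or grand bundling is a constant approximation if the budget is public, or if it is independent of the values and has a monotone hazard rate. They close with two questions. Is some simple mechanism approximately optimal for several additive buyers, even with a common public budget? Is some simple mechanism approximately optimal for one additive buyer whose independent private budget has an arbitrary distribution? To our knowledge both have remained open.

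Our starting point is an idea of Cai, Echenique, Fu, Ligett, Wierman and Ziani~\cite{CEFLWZ}, who study third-party data providers and do not consider budgets. In their main construction the buyer privately learns a \emph{scale} $k$, drawn with probability $1/(k(k+1))$. Given the scale, his value for a suitable bundle is concentrated and proportional to $k$. One price earns only a constant. A nested menu with one option for each scale makes the buyer select his own scale, and so earns an amount proportional to its \emph{expectation}.

A private budget is a hidden scale of the same kind. If a bundle is very likely to be worth at least $\tau$, then a buyer with budget $b$ can be charged $\min\{b,\tau\}$ for it, but the seller does not know $b$. We use this observation in both directions. It first gives a lower bound: when the entry fee must be paid in full, a factor $\Omega(\log\log m)$ can be lost, even if arbitrary lotteries on individual items are allowed (Theorem~\ref{thm:lower}). It also shows the remedy. For budgets, the nested menu is described by one number: the buyer may pay any fraction $y$ of the price, and is then served with probability $y$. We call such an offer \emph{prorated}. It collects $\E[\min\{b,\tau\}]$ whatever the budget distribution.

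Our main results show that this one menu accounts, up to a constant factor, for all the revenue that cannot be earned from single items. The revenue from single items needs its own argument, because Myerson's virtual values no longer describe it. We solve that problem exactly, by merging the menus offered at different budgets into one price list (Theorem~\ref{thm:one}).

In summary, Section~\ref{sec:optimal} solves the one-item problem and uses it to bound the revenue of every mechanism. Section~\ref{sec:simple} proves the lower bound, and then gives a $19$-approximation for one subadditive buyer, a $74$-approximation in dominant strategies for many XOS buyers, and a $336$-approximation in every equilibrium for many subadditive buyers. The buyers need not be symmetric, and no regularity is assumed of values or budgets.

\paragraph{Related work}
For one item and one buyer with a private budget, Che and Gale~\cite{CG} introduced the convex pricing of lotteries that we use, and Devanur and Weinberg~\cite{DW} characterized the optimum when value and budget are correlated. Feng, Hartline and Li~\cite{FHL} study when a single per-unit price is nearly optimal, and Carbajal and Mualem~\cite{CMu} study small menus. Chawla, Malec and Malekian~\cite{CMM} give approximations for single-parameter and unit-demand buyers with budgets. For additive buyers, Bhattacharya, Goel, Gollapudi and Munagala~\cite{BGGM} and Daskalakis, Devanur and Weinberg~\cite{DDW} obtain constant factors from linear programs over the full type space of each buyer. The posted-price guarantee of~\cite{BGGM} is constant under a hazard rate condition on values, and logarithmic without it. Cheng et al.~\cite{CGMW} show that their guarantee fails when budgets depend on values, and we too assume independence.

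Several of our tools come from the literature without budgets. The split into large and small items is the core--tail decomposition~\cite{LY,BILW}. Halving prices to control a change in the buyer's values is a standard device, used for subadditive buyers by Rubinstein and Weinberg~\cite{RW}. Lemma~\ref{lem:second} adapts the tail bound of Cai, Devanur and Weinberg~\cite{CDW}, and Lemma~\ref{lem:small} is a stopping argument in the style of Hoffmann-J{\o}rgensen~\cite{HJ}. Entry fees appear in~\cite{Yao,CMi,CZ}, and are combined with simultaneous auctions in~\cite{DFLSV,CCW}. We also use ex ante supply constraints~\cite{CHMS,Alaei}, prices chosen by a fixed point theorem as in~\cite{CCFPW}, and the bidding deviation of Feldman, Fu, Gravin and Lucier~\cite{FFGL}. Apart from textbook theorems, all that we need is proved below.

\section{Model and preliminaries}\label{sec:model}

A seller has $m$ items and faces $n$ buyers. Buyer $i$ privately knows a type $t_i=(t_{i1},\dots,t_{im})$ and a budget $b_i>0$. All the variables $t_{ij}$ and $b_i$ are independent, with known distributions of finite support. A public budget is the case in which $b_i$ is constant.

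His value $v_i(t_i,S)$ for a set $S$ depends only on $(t_{ij})_{j\in S}$. It is monotone and subadditive in $S$, and is zero for $S=\emptyset$. We write $V_{ij}=v_i(t_i,\{j\})$. The valuation is \emph{XOS} if for all $t_i$ and $S$ there are numbers $a_j\ge0$ such that $\sum_{j\in S'}a_j\le v_i(t_i,S')$ for every $S'\subseteq S$, with equality for $S'=S$. Additive, unit-demand and submodular valuations are XOS. We fix a number $H$ strictly larger than every possible value. A buyer maximizes expected value minus payment, and cannot pay more than his budget.

A direct mechanism asks each buyer for $(t_i,b_i)$ and allocates each item at most once. Let $p_i(t_i,b_i)$ be the payment of buyer $i$, averaged over the other buyers' truthful reports and the mechanism's coins. The mechanism is \emph{admissible} if, in this interim sense:
\begin{enumerate}
\item $p_i(t_i,b_i)\le b_i$;
\item truthful reporting gives nonnegative utility;
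\item truthful reporting is at least as good as any report $(t_i',b_i')$ with $b_i'\le b_i$.
\end{enumerate}
Let $\Opt$ be the supremum of the expected revenue of admissible mechanisms. Every Bayesian incentive compatible, individually rational mechanism that respects budgets is admissible. The benchmark also allows the seller to prevent overstated budgets, and to respect budgets only in expectation. Our own mechanisms use neither freedom.

\subsection{Simple mechanisms}

For a price vector $Q\in\reals_+^m$, write $Q(S)=\sum_{j\in S}Q_j$ and $\|Q\|=\sum_jQ_j$. In the sequential mechanisms below, buyers break ties toward the higher payment, and then by a fixed measurable rule.

\begin{definition}
A \textbf{lot list} for an item consists of finitely many unit prices $w>0$ and quantities $x_w\ge0$ with $\sum_wx_w\le1$. A buyer may take any part of each lot at its unit price. He receives the item with probability equal to the total quantity taken. A \textbf{lot pricing} mechanism posts a list for each buyer and each item. The buyers arrive in order, and each buys from the list of at most one unsold item.
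\end{definition}

Facing one list, a buyer with value $v$ and budget $b$ takes the cheapest lots first and pays
\begin{equation}\label{eq:lotpay}
\min\Big\{b,\ \sum_{w\le v}wx_w\Big\}.
\end{equation}

\begin{definition}
A \textbf{prorated tariff} posts item prices $Q^i\in\reals_+^m$ and a fee $F_i\ge0$ for each buyer. The buyers arrive in order. Buyer $i$ chooses a set $S$ of unsold items and a number $y\in[0,1]$, pays $y(F_i+Q^i(S))$, and receives $S$ with probability $y$. \textbf{Prorated bundling} is the case of one buyer and zero item prices.
\end{definition}

\begin{definition}
A \textbf{prorated auction} has fees $F_i\ge0$ and a bid increment $\varepsilon>0$. Simultaneously, each buyer $i$ chooses bids $z\in\{0,\varepsilon,2\varepsilon,\dots\}^m$ and a number $y\in[0,1]$. He pays $y(F_i+\|z\|)$ and is admitted, independently, with probability $y$. Each item goes to an admitted buyer with the highest bid on it, under a fixed tie-breaking rule.
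\end{definition}

We write $\Lots$, $\Tariff$ and $\Bundle$ for the supremum of the revenue over the corresponding class. We write $\Auction$ for the supremum, over fees and increments, of the infimum revenue over mixed Bayes--Nash equilibria.

In all these mechanisms a buyer chooses his own payment, so his budget is never exceeded. He pays before the lottery is drawn. This cannot be avoided against our benchmark: with one item and $n$ buyers of value $n$ and budget $1$, we have $\Opt=n$, while charging only the winner earns at most $1$.

\subsection{The budget curve}

The \emph{budget curve} of buyer $i$ is
\[
\phi_i(x)=\E[\min\{b_i,x\}],\qquad x\ge0.
\]
It is continuous, nondecreasing and concave, with $\phi_i(0)=0$, and hence subadditive. The following self-selection property is the reason for prorating.

\begin{lemma}\label{lem:select}
In a prorated tariff, suppose that some set $S$ of unsold items satisfies $v_i(t_i,S)-Q^i(S)\ge F_i$. Then buyer $i$ pays at least $\min\{b_i,F_i\}$.
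\end{lemma}

\begin{proof}
For a fixed set, utility is linear in $y$, and the largest affordable $y$ costs at least $\min\{b_i,F_i\}$. If the buyer's best utility is positive, he uses the largest affordable $y$. If it is zero, then $S$ with the largest affordable $y$ is optimal, and ties favor the higher payment.
\end{proof}

\section{Optimal mechanisms in the presence of private budgets}\label{sec:optimal}

We begin with one buyer and one item. A family of \emph{nested menus} gives, for each possible budget $b$, a finite set $M_b\subseteq[0,1]\times[0,b]$ of pairs (probability, price). We require $(0,0)\in M_b$, and $M_b\subseteq M_{b'}$ whenever $b\le b'$. Let $r_b(v)$ be the highest price among the options $(x,r)\in M_b$ that maximize $vx-r$.

\begin{theorem}\label{thm:one}
Let $V\ge0$ and $b>0$ be independent with finite supports, and let $T\ge0$. Consider the lot lists whose unit prices are support points of $V$ larger than $T$.
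\begin{itemize}
\item The best such list earns at least $\E[r_b(V)\one\{V>T\}]$, for every family of nested menus.
\item If $b$ takes $K$ values, then a best list with at most $K+1$ lots is given by a linear program.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:one}. Taking $T=0$, and letting $M_b$ contain the outcomes with nonnegative price available at budget $b$, shows that $\Lots=\Opt$ when $n=m=1$. For a public budget, two lots suffice.

We now return to the general model. For a price vector $Q$, define the \emph{surplus} of buyer $i$ and its median by
\[
u_i(t_i;Q)=\max_S\{v_i(t_i,S)-Q(S)\},\qquad
\tau_i(Q)=\min\{x\ge0:\Pb[u_i(t_i;Q)>x]\le\tfrac12\}.
\]
Thus $\Pb[u_i(t_i;Q)\ge\tau_i(Q)]\ge1/2$. Call item $j$ \emph{large} if $V_{ij}>Q_j+\tau_i(Q)$, and \emph{small} otherwise. A large item makes the surplus exceed its median, so
\begin{equation}\label{eq:nolarge}
\Pb[\text{no item is large}]\ge\tfrac12.
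\end{equation}
Apply Theorem~\ref{thm:one} to $V_{ij}$ and $b_i$ with $T=Q_j+\tau_i(Q)$, fixing one best list for each set of allowed prices. We call the resulting $m$ lists \emph{the lists of buyer $i$ at $Q$}. Let $L_{ij}(Q)$ be the revenue of the $j$th list when it is offered alone, and let $L_i(Q)=\sum_jL_{ij}(Q)$.

\begin{theorem}\label{thm:bound}
Fix an admissible mechanism, and let $\pi_{ij}$ be the ex ante probability that it gives item $j$ to buyer $i$. For every buyer $i$ and every price vector $Q$,
\[
\E[p_i]\le 3.4\,L_i(Q)+6\,\phi_i(\tau_i(Q))+2\sum_jQ_j\pi_{ij}.
\]
\end{theorem}

The proof consists of three lemmas, proved in Appendix~\ref{app:bound}. We drop $i$ and $Q$ from the notation and put $Y_j=V_j-Q_j$. If there is a large item, the \emph{favorite} is the one with the largest $Y_j$, with ties broken by index. Let $C$ be the maximum of $v(t,S)-Q(S)$ over sets $S$ of small items. Let $D$ be the sum of $Y_j$ over the large items other than the favorite.

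\begin{lemma}\label{lem:payment}
$\E[p]\le2L+2\,\E[\phi(C)]+2\,\E[\phi(D)]+2\sum_jQ_j\pi_j$.
\end{lemma}

\begin{lemma}\label{lem:small}
$\E[\phi(C)]\le3\phi(\tau)$.
\end{lemma}

\begin{lemma}\label{lem:second}
$\E[\phi(D)]\le L\ln2$.
\end{lemma}

Theorem~\ref{thm:bound} follows because $2+2\ln2<3.4$.

\section{Simple mechanisms in the presence of private budgets}\label{sec:simple}

Our mechanisms differ from the usual ones in two ways: fees are prorated, and an item may have several unit prices. Section~\ref{sec:fixed} shows that neither feature can be dropped. Sections~\ref{sec:tariff} and~\ref{sec:auction} show that together they suffice.

\subsection{Fixed fees and short lists}\label{sec:fixed}

For one additive buyer, a \emph{fixed-fee mechanism} charges an entry fee in full. It then offers a separate closed menu of priced lotteries for each item, including the option of buying nothing. This class contains item pricing, grand bundling and ordinary two-part tariffs.

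\begin{theorem}\label{thm:lower}
There are instances with one additive buyer that have the following properties.
\begin{itemize}
\item With $m$ i.i.d.\ items, every fixed-fee mechanism earns at most $2m$, while prorated bundling earns at least $(1-o(1))\,m\ln\ln m$.
\item With one item and any integer $M\ge2$, some lot list earns at least $M^2-1$, while every list with $d$ lots earns at most $3dM$.
\end{itemize}
\end{theorem}

With one buyer and one item, a prorated tariff or auction amounts to a single lot, so the second bound covers them too. The first instance follows the construction of~\cite{CEFLWZ}, with the budget in place of the size of the buyer's signal. Like theirs, it uses the gain from bundling equal revenue items found by Hart and Nisan~\cite{HN}.

\begin{construction}\label{con:scale}
Let $m=2^K$, where $K\ge8$ is a multiple of $4$. Each item value lies in $\{1,2,4,\dots,2^K\}$, with $\Pb[V_j\ge2^k]=2^{-k}$ for $0\le k\le K$. The budget lies in $\{m,2m,\dots,Km\}$, with $\Pb[b\ge km]=1/k$ for $1\le k\le K$.
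\end{construction}

\begin{construction}\label{con:lots}
For $1\le k\le M$, let $w_k=M^{2k}$ and $B_k=M^{2k-1}$. The value lies in $\{w_1,\dots,w_M\}$ and the budget in $\{B_1,\dots,B_M\}$, with $\Pb[V\ge w_k]=\Pb[b\ge B_k]=M^{1-k}$.
\end{construction}

Both constructions are analyzed in Appendix~\ref{app:lower}.

\subsection{Lot pricing and prorated tariffs}\label{sec:tariff}

The next theorem answers both questions of Cheng et al.~\cite{CGMW}. Its mechanisms are sequential menus, so choosing a favorite affordable option is a dominant strategy.

\begin{theorem}\label{thm:tariff}
For arbitrary independent private budgets, the following bounds hold.
\begin{itemize}
\item For one subadditive buyer, $\Opt\le7\,\Lots+12\,\Bundle$.
\item For any number of XOS buyers, $\Opt\le18\,\Lots+56\,\Tariff$.
\end{itemize}
\end{theorem}

The proof compares the three terms of Theorem~\ref{thm:bound} with the revenues of two sales.

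\begin{mechanism}\label{mech:sales}
Draw price vectors $Q^1,\dots,Q^n$ independently of each other and of the buyers. In the \emph{lot sale}, buyer $i$ is offered his lists at $Q^i$. In the \emph{tariff sale}, he is offered item prices $Q^i$ and the prorated fee $\tau_i(Q^i)/2$.
\end{mechanism}

The two sales are alternatives, and each begins with all the items. Call their expected revenues $R_{\rm lot}$ and $R_{\rm tar}$. Each is an average over mechanisms in its class, so $R_{\rm lot}\le\Lots$ and $R_{\rm tar}\le\Tariff$. The following lemmas, and the theorem, are proved in Appendix~\ref{app:tariff}.

\begin{lemma}\label{lem:lotsale}
Suppose that in the lot sale each buyer finds each item unsold with probability at least $1-\theta$. Then $R_{\rm lot}\ge\frac{1-\theta}{2}\sum_i\E[L_i(Q^i)]$.
\end{lemma}

\begin{lemma}\label{lem:tariffsale}
Suppose that the buyers are XOS, and that in the tariff sale each buyer finds each item unsold with probability at least $3/4$. Then $R_{\rm tar}\ge\frac18\sum_i\E[\phi_i(\tau_i(Q^i))]$.
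\end{lemma}

It remains to find prices high enough to keep the items available, and low enough that their sum is covered by revenue.

\begin{lemma}\label{lem:clear}
For every $\varepsilon>0$ there is a vector $Q\in\reals_+^m$ with the following property. If each $Q^i$ is uniform on $Q+[0,\varepsilon]^m$, then each sale sells each item with probability at most $1/4$, and $\|Q\|\le4(R_{\rm lot}+R_{\rm tar})$.
\end{lemma}

\subsection{Prorated auctions}\label{sec:auction}

Only Lemma~\ref{lem:tariffsale} uses the XOS property. For general subadditive buyers we replace the tariff by an auction.

\begin{theorem}\label{thm:auction}
For any number of subadditive buyers with arbitrary independent private budgets,
\[
\Opt\le32\,\Lots+304\,\Auction.
\]
\end{theorem}

The seller does not control the prices that arise in equilibrium. She therefore needs fees that work against all price vectors at once. The first lemma below provides them, and the second converts them into revenue. Both are proved in Appendix~\ref{app:auction}, together with the theorem.

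\begin{lemma}\label{lem:fees}
For every $\eta>0$ there are numbers $G,f_1,\dots,f_n\ge0$ such that $\Opt\le32\,\Lots+24G+2\eta$ and, for every $P\in\reals_+^m$,
\[
\sum_i\phi_i(f_i)\,\Pb[u_i(t_i;P)>f_i]\ge\frac G6-\frac{\|P\|}{18}.
\]
\end{lemma}

\begin{lemma}\label{lem:equilibrium}
The prorated auction with fees $f_i/2$ and increment $\varepsilon$ has an equilibrium. For every equilibrium, with revenue $R$, there is $P\in\reals_+^m$ such that $\|P\|\le2R+2\varepsilon m$ and
\[
R\ge\frac12\sum_i\phi_i(f_i)\,\Pb[u_i(t_i;P)>f_i].
\]
\end{lemma}

\section{Concluding remarks}

A hidden scale defeats a single price, whether the scale comes from a data provider or from a budget. For budgets, the menu that recovers the lost revenue is only a prorated fee. Together with lotteries on single items, it restores a constant approximation for any number of subadditive buyers.

Our approximation theorems assert that good prices exist. We have not addressed how to compute the tariffs and fees efficiently, and we have not optimized the constants. For several subadditive buyers our guarantee is an equilibrium guarantee, and a dominant-strategy version would be of interest. So would a comparison between simple and optimal mechanisms when both must be individually rational ex post.

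\appendix

\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

Let $B_1<\dots<B_K$ be the possible budgets, and let $B_0=0$. Call a price \emph{allowed} if it is a support point of $V$ larger than $T$.

\paragraph{The price of each dollar.}
Let $X_b$ be the least concave nondecreasing function on $[0,\infty)$ such that $X_b(r)\ge x$ for all $(x,r)\in M_b$. It is piecewise linear and takes values in $[0,1]$. Because the menus are nested, $X_b(z)$ is nondecreasing in $b$. Let $X_b'$ be its right derivative. Let $w_b(z)$ be the smallest allowed $w$ with $wX_b'(z)\ge1$, or $\infty$ if there is none. In either case $1/w_b(z)\le X_b'(z)$.

Let $v$ be allowed, and let $(x,r)$ be an optimal option in $M_b$ for value $v$, with $r=r_b(v)$. Every $(x',r')\in M_b$ satisfies $x'\le x+(r'-r)/v$. Hence $X_b(z)\le x+(z-r)/v$ for all $z$, with equality at $z=r$. By concavity, $X_b'(z)\ge1/v$ for $z<r$, and so $w_b(z)\le v$ there. Since $r\le b$,
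\begin{equation}\label{eq:dollars}
r_b(v)\le\int_0^b\one\{w_b(z)\le v\}\,dz.
\end{equation}

\paragraph{Merging the menus.}
For each allowed $w$, set
\[
x_w=\frac1w\int_0^{B_K}\Pb[w_b(z)=w\mid b>z]\,dz.
\]
We check that this is a lot list. Put $\Gamma_0=0$ and $\Gamma_k=\E[X_b(B_k)\mid b\ge B_k]$ for $k\ge1$. Since $X_b$ is nonnegative and nondecreasing in $b$, we have $\E[X_b(B_{k-1})\mid b\ge B_k]\ge\Gamma_{k-1}$. Therefore
\begin{align*}
\sum_wx_w&\le\int_0^{B_K}\E[X_b'(z)\mid b>z]\,dz
=\sum_{k=1}^K\E[X_b(B_k)-X_b(B_{k-1})\mid b\ge B_k]\\
&\le\sum_{k=1}^K(\Gamma_k-\Gamma_{k-1})\le1.
\end{align*}
Fix an allowed $v$, and let $h(z)=\Pb[w_b(z)\le v\mid b>z]\in[0,1]$. By~\eqref{eq:lotpay}, a buyer with value $v$ and budget $b$ pays $\min\{b,\int_0^{B_K}h\}\ge\int_0^bh$. The expectation of this over $b$ is
\[
\int_0^{B_K}\Pb[b>z]\,h(z)\,dz=\E\int_0^b\one\{w_b(z)\le v\}\,dz\ge\E[r_b(v)],
\]
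by~\eqref{eq:dollars}. Averaging over $V$, which is independent of $b$, gives a list with the required revenue.

\paragraph{The linear program.}
Take variables $z_{kw}\ge0$, for $1\le k\le K$ and allowed $w$, and consider
\[
\max\ \sum_{k,w}\Pb[b\ge B_k]\,\Pb[V\ge w]\,z_{kw}
\quad\text{subject to}\quad
\sum_wz_{kw}\le B_k-B_{k-1}\ \ \forall k,\qquad\sum_{k,w}\frac{z_{kw}}w\le1.
\]
A feasible solution gives the list $x_w=\sum_kz_{kw}/w$. Its payment~\eqref{eq:lotpay} is at least $\sum_{k:B_k\le b}\sum_{w\le v}z_{kw}$, so its revenue is at least the objective.

Conversely, take any list with allowed prices. Starting at zero, lay intervals of length $wx_w$ end to end in increasing order of $w$. Let $z_{kw}$ be the length of the overlap of the interval for $w$ with $[B_{k-1},B_k]$. This solution is feasible, and its objective equals the revenue of the list. An optimal vertex thus gives a best list, and it has at most $K+1$ nonzero variables. \qed

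\section{Proof of Theorem~\ref{thm:bound}}\label{app:bound}

\begin{proof}[Proof of Lemma~\ref{lem:payment}]
Let $\pi_j(t,b)$ be the interim probability that the report $(t,b)$ receives item $j$. For each $j$ define nested menus
\[
M_b^j=\{(0,0)\}\cup\big\{\big(\pi_j(t',b'),\tfrac12p(t',b')\big):\ b'\le b,\ p(t',b')\ge0\big\},
\]
where $t'$ ranges over all types. Let $r_b^j(\cdot)\ge0$ be the corresponding prices.

Fix $(t,b)$. Write $p=p(t,b)$ and $\delta=C+D+\sum_kQ_k\pi_k(t,b)$. We claim that
\begin{equation}\label{eq:pointwise}
p\le2\sum_jr_b^j(V_j)\one\{j\text{ is large}\}+2\delta.
\end{equation}
This is trivial if $p<0$, so assume $p\ge0$. If no item is large, then $v(t,S)\le C+Q(S)$ for all $S$, and individual rationality gives $p\le\delta$.

Otherwise let $j$ be the favorite. By subadditivity, every set $S$ satisfies
\[
v(t,S)\le V_j\one\{j\in S\}+C+D+Q(S).
\]
The buyer's truthful utility is thus at most $V_j\pi_j(t,b)+\delta-p$. Let $(x,r)\in M_b^j$ be optimal for value $V_j$, with $r=r_b^j(V_j)$. Either it is $(0,0)$, or it comes from a report with budget at most $b$ that wins item $j$ with probability $x$ and pays $2r$. Admissibility and the monotonicity of $v$ give
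\[
V_j\pi_j(t,b)+\delta-p\ge V_jx-2r.
\]
Since $(\pi_j(t,b),p/2)\in M_b^j$, the optimality of $(x,r)$ gives
\[
V_jx-r\ge V_j\pi_j(t,b)-p/2.
\]
Adding the two inequalities yields $p\le2r+2\delta$, which proves~\eqref{eq:pointwise}.

Because $p\le b$, inequality~\eqref{eq:pointwise} remains true when $C$ and $D$ are replaced by $\min\{b,C\}$ and $\min\{b,D\}$. Now take expectations. By Theorem~\ref{thm:one}, the $j$th term of the sum has expectation at most $L_j$. Since $C$ and $D$ depend only on $t$, the two minima have expectations $\E[\phi(C)]$ and $\E[\phi(D)]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For a set $A$ of items, let $c(A)$ be the maximum of $v(t,S)-Q(S)$ over sets $S\subseteq A$ of small items. Then $c$ is monotone and subadditive, and $c(A)$ depends only on $(t_j)_{j\in A}$. Moreover $c(\{j\})\le\tau$ for every $j$, and $c([m])=C\le u(t;Q)$.

Scan the items in order and collect them into blocks. Close the current block $A$, and start a new one, as soon as $c(A)>\tau$. A closed block has $c(A)\le2\tau$, and the final open block has $c(A)\le\tau$. If $N$ blocks are closed, then $C\le2\tau N+\tau$.

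When a block starts, the types of the remaining items are independent of all that has been seen. The block therefore closes with conditional probability at most $\Pb[C>\tau]\le1/2$. Hence $\Pb[N\ge k]\le2^{-k}$, so $\E[N]\le1$ and $\E[C]\le3\tau$. By concavity, $\E[\phi(C)]\le\phi(3\tau)\le3\phi(\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Fix $y>\tau$ and an item $k$ with $\Pb[Y_k\ge y]>0$. Let $w$ be the smallest support point of $V_k$ that is at least $Q_k+y$. One lot of quantity $1$ at price $w$ is allowed, and earns $\phi(w)\Pb[Y_k\ge y]$. Hence $\phi(y)\Pb[Y_k\ge y]\le L_k$, and
\[
\phi(y)\sum_k\Pb[Y_k\ge y]\le L\qquad\text{for all }y>\tau.
\]
If $j$ is large and is not the favorite, then $Y_k\ge Y_j$ for some $k\ne j$. By the subadditivity of $\phi$ and the independence of the items,
\[
\E[\phi(D)]\le\sum_j\sum_{y>\tau}\Pb[Y_j=y]\,\phi(y)\sum_{k\ne j}\Pb[Y_k\ge y]\le L\sum_j\Pb[Y_j>\tau].
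\]
By~\eqref{eq:nolarge}, $\frac12\le\prod_j(1-\Pb[Y_j>\tau])\le\exp(-\sum_j\Pb[Y_j>\tau])$. The last sum is therefore at most $\ln2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\paragraph{Construction~\ref{con:scale}.}
A fee $F$ that must be paid in full earns at most $F\,\Pb[b\ge F]\le m$. Consider next the menu for item $j$, and the most expensive option that would be optimal in it without a budget. The buyer never chooses a more expensive one, since switching would save money and strictly increase his utility. By Myerson's theorem~\cite{Myerson}, a one-item menu earns at most $\max_ww\,\Pb[V_j\ge w]=1$ from a buyer without a budget. So a fixed-fee mechanism earns at most $2m$.

Each item has $\E[V_j]=1+K/2$ and $\E[V_j^2]\le\sum_{k=0}^K2^k<2m$. By Chebyshev's inequality, the grand bundle is worth less than $mK/4$ with probability at most $2m^2/(mK/4)^2=32/K^2$. By Lemma~\ref{lem:select}, prorated bundling with fee $mK/4$ earns at least
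\[
\Big(1-\frac{32}{K^2}\Big)\phi\Big(\frac{mK}4\Big)=\Big(1-\frac{32}{K^2}\Big)\,m\sum_{k=1}^{K/4}\frac1k=(1-o(1))\,m\ln\ln m.
\]

\paragraph{Construction~\ref{con:lots}.}
Put $w_0=B_0=0$. Offer quantity $1/M$ at each price $w_k$, so that lot $k$ costs $B_k$. A buyer with $V\ge w_k$ and $b\ge B_k$ pays at least $B_k$. The revenue is therefore at least
\[
\sum_{k=1}^M(B_k-B_{k-1})M^{2-2k}\ge M\Big(M-\frac1M\Big)=M^2-1.
\]
By~\eqref{eq:lotpay}, any list earns at most the sum of $\phi(w)\Pb[V\ge w]$ over its prices $w$. Prices above $w_M$ contribute nothing. If $w_{k-1}<w\le w_k$, then $\Pb[V\ge w]=M^{1-k}$ and
\[
\phi(w)\le\sum_{h=1}^kB_hM^{1-h}+w_kM^{-k}=\sum_{h=1}^kM^h+M^k\le3M^k.
\]
Each lot thus contributes at most $3M$. \qed

\section{Proof of Theorem~\ref{thm:tariff}}\label{app:tariff}

In both sales, the set of items unsold when buyer $i$ arrives is independent of $(t_i,b_i,Q^i)$.

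\begin{proof}[Proof of Lemma~\ref{lem:lotsale}]
Condition on $Q^i$ and fix an item $j$. Consider the event that $j$ is unsold when buyer $i$ arrives and that no other item is large for him. By~\eqref{eq:nolarge} it has probability at least $(1-\theta)/2$. It is independent of $(V_{ij},b_i)$.

On this event, every unit price in his other lists exceeds his value for the corresponding item. He therefore pays for item $j$ exactly what he would pay if its list were offered alone. His expected payment for $j$ is thus at least $\frac{1-\theta}2L_{ij}(Q^i)$. Now sum over $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tariffsale}]
Condition on $Q^i$, and write $\tau=\tau_i(Q^i)$. We may assume $\tau>0$. With probability at least $1/2$, the type satisfies $u_i(t_i;Q^i)\ge\tau$. Fix such a type, a set $S$ attaining its surplus, and the numbers $a_j$ that the XOS property gives for $S$. Let $d_j=\max\{a_j-Q^i_j,0\}$ for $j\in S$. Then $\sum_{j\in S}d_j\ge\tau$.

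In expectation, the items already sold carry at most a quarter of this sum. By Markov's inequality, with probability at least $1/2$ the unsold items carry at least half of it. In that case the set $S'$ of unsold items of $S$ with $d_j>0$ satisfies
\[
v_i(t_i,S')-Q^i(S')\ge\sum_{j\in S'}d_j\ge\tau/2.
\]
By Lemma~\ref{lem:select}, the buyer then pays at least $\min\{b_i,\tau/2\}$. These events are independent of $b_i$, so his expected payment is at least $\phi_i(\tau/2)/4\ge\phi_i(\tau)/8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clear}]
For $Q\in[0,H]^m$, let each $Q^i$ be uniform on $Q+[0,\varepsilon]^m$. Let $s_j(Q)$ be the sum, over the two sales, of the probability that item $j$ is sold. This is the average of a fixed bounded measurable function of $(Q^1,\dots,Q^n)$ over a cube that translates with $Q$. Hence $s_j$ is continuous. If $Q_j=H$, nobody buys item $j$, and $s_j(Q)=0$.

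Consider the map that replaces each $Q_j$ by the point of $[0,H]$ closest to $Q_j+s_j(Q)-1/4$. By Brouwer's theorem it has a fixed point $Q$. No coordinate of $Q$ equals $H$. Therefore $s_j(Q)\le1/4$ for every $j$, with equality whenever $Q_j>0$.

In either sale, a buyer pays at least $\sum_jQ_jx_j$, where $x_j$ is the probability with which his purchase gives him item $j$. Consequently
\[
R_{\rm lot}+R_{\rm tar}\ge\sum_jQ_js_j(Q)=\|Q\|/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tariff}]
For one buyer take $Q=0$. Lemma~\ref{lem:lotsale} with $\theta=0$ gives $L(0)\le2\,\Lots$. By Lemma~\ref{lem:select}, prorated bundling with fee $\tau(0)$ earns at least $\phi(\tau(0))/2$. Theorem~\ref{thm:bound} now gives $\Opt\le6.8\,\Lots+12\,\Bundle$.

For several XOS buyers, take the random prices of Lemma~\ref{lem:clear}. Apply Theorem~\ref{thm:bound} to buyer $i$ at $Q^i$, take expectations, and sum over $i$. Since $Q_j^i\le Q_j+\varepsilon$ and $\sum_i\pi_{ij}\le1$, the three lemmas give
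\begin{align*}
\Opt&\le3.4\sum_i\E[L_i(Q^i)]+6\sum_i\E[\phi_i(\tau_i(Q^i))]+2\|Q\|+2\varepsilon m\\
&\le3.4\cdot\tfrac83R_{\rm lot}+48R_{\rm tar}+8(R_{\rm lot}+R_{\rm tar})+2\varepsilon m\\
&\le18\,\Lots+56\,\Tariff+2\varepsilon m.
\end{align*}
Let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:auction}}\label{app:auction}

\begin{proof}[Proof of Lemma~\ref{lem:fees}]
We attach a vector of item loads to each of the first two terms of Theorem~\ref{thm:bound}. We then mix price vectors so that the loads are small, and read the fees off the mixture.

\emph{Loads.} Fix $Q$ and a buyer $i$, and write $\tau=\tau_i(Q)$. Let $\ell_{ij}(Q)$ be the probability that he receives item $j$ when his list for $j$ at $Q$ is offered alone. All its unit prices exceed $Q_j$, so $Q\cdot\ell_i(Q)\le L_i(Q)$.

If $\tau>0$ and $u_i(t;Q)\ge\tau$, choose a set $S$ attaining the surplus, so that $v_i(t,S)\ge\tau+Q(S)$. Define the number and the vector
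\[
W_i(t,Q)=\phi_i(\tau),\qquad g_i(t,Q)=\frac{\phi_i(\tau)}{v_i(t,S)}\,\one_S\in[0,1]^m.
\]
In all other cases let both be zero. Then $Q\cdot g_i(t,Q)\le W_i(t,Q)$. We claim that for every $P\in\reals_+^m$,
\begin{equation}\label{eq:minorant}
\phi_i(u_i(t;P))\ge W_i(t,Q)-P\cdot g_i(t,Q).
\end{equation}
Indeed, when $S$ is defined the right side is $a\,\phi_i(\tau)$, where $a=1-P(S)/v_i(t,S)\le1$. If $a>0$, then $u_i(t;P)\ge a\,v_i(t,S)\ge a\tau$, and concavity gives~\eqref{eq:minorant}. In the remaining cases the right side is at most zero.

Let $G_i(Q)=\E_t[W_i(t,Q)]$. By the definition of the median,
\begin{equation}\label{eq:cap}
W_i(t,Q)\le\phi_i(\tau)\le2G_i(Q)\qquad\text{for all }t.
\end{equation}

\emph{Mixing.} Define
\[
\rho(Q)=\sum_i\big(4L_i(Q)+12G_i(Q)\big),\qquad
x(Q)=\sum_i\big(4\ell_i(Q)+12\,\E_t[g_i(t,Q)]\big).
\]
We have $Q\cdot x(Q)\le\rho(Q)$. Theorem~\ref{thm:bound} and~\eqref{eq:cap} give $\Opt\le\rho(Q)+2\|Q\|$.

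Let $\mathcal K$ be the closed convex hull of the points $(\rho(Q),x(Q))$ for $Q\in\reals_+^m$. It is compact, and it contains the origin, which arises from $Q=H\one$. We claim that it meets the closed convex set
\[
\mathcal Z=\{(\rho,x):\ \rho\ge\Opt/2,\ x_j\le2\text{ for all }j\}.
\]
If not, strict separation gives $a\in\reals$ and $c\in\reals^m$ with $\max_{\mathcal K}(a\rho-c\cdot x)<\inf_{\mathcal Z}(a\rho-c\cdot x)$. The infimum is finite, so $a\ge0$ and $c\ge0$, and it equals $a\,\Opt/2-2\|c\|$. Since the origin is in $\mathcal K$, we have $a>0$, and we normalize to $a=1$. But $Q=2c$ satisfies
\[
\rho(Q)-c\cdot x(Q)\ge\rho(Q)/2\ge\Opt/2-2\|c\|,
\]
which is a contradiction.

Approximate a point of $\mathcal K\cap\mathcal Z$ by a finite convex combination, and shrink it slightly toward the origin. This gives a finitely supported distribution $\mu$ on price vectors with
\[
\E_\mu[\rho(Q)]\ge\Opt/2-\eta,\qquad\E_\mu[x_j(Q)]\le2\quad\text{for all }j.
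\]
Put $\bar G_i=\E_\mu[G_i(Q)]$, $G=\sum_i\bar G_i$ and $\bar g_i=\E_\mu\E_t[g_i(t,Q)]$. For every item $j$ we have $\sum_i\E_\mu[\ell_{ij}(Q)]\le1/2$ and $\sum_i\bar g_{ij}\le1/6$.

Run the lot sale with each $Q^i$ drawn independently from $\mu$. A buyer who selects item $j$ buys from its list what he would buy if that list were offered alone. So item $j$ is sold with probability at most $\sum_i\E_\mu[\ell_{ij}(Q)]\le1/2$. Lemma~\ref{lem:lotsale} gives $\sum_i\E_\mu[L_i(Q)]\le4\,\Lots$. Hence $\Opt/2-\eta\le16\,\Lots+12G$, which is the first assertion.

\emph{Fees.} Since $\phi_i$ is continuous and $\bar G_i\le\max\phi_i$, there is $f_i\ge0$ with $\phi_i(f_i)=\bar G_i/2$. Averaging~\eqref{eq:minorant} and~\eqref{eq:cap} over $\mu$ gives, for every $t$ and $P$,
\[
\E_\mu[W_i(t,Q)-P\cdot g_i(t,Q)]
\le\min\{2\bar G_i,\ \phi_i(u_i(t;P))\}
\le\phi_i(f_i)\big(1+3\cdot\one\{u_i(t;P)>f_i\}\big).
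\]
Take the expectation over $t$ and rearrange:
\[
\phi_i(f_i)\,\Pb[u_i(t_i;P)>f_i]\ge\frac{\bar G_i}6-\frac{P\cdot\bar g_i}3.
\]
Summing over $i$ and using $\sum_i\bar g_{ij}\le1/6$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equilibrium}]
For fixed bids, a buyer's utility is linear in $y$. A bid above $H$ never gives positive utility. So he always has a best response in which all bids are at most $H$, and $y$ is either zero or as large as his budget permits. There are finitely many such actions for each $(t_i,b_i)$, and Nash's theorem gives an equilibrium.

Now fix any equilibrium, with revenue $R$. Let $\bar h_j$ be the expected highest admitted bid on item $j$, counted as zero if nobody is admitted. A buyer's payment is at least the expected sum of his admitted bids, so $\|\bar h\|\le R$. Put $P=2\bar h+2\varepsilon\one$. Then $\|P\|\le2R+2\varepsilon m$.

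Fix a buyer $i$ and a type with $u_i(t_i;P)>f_i$, and let $S$ attain this surplus. Let $h$ be the random vector of highest admitted bids of the other buyers. It is independent of $(t_i,b_i)$, and $\E[h_j]\le\bar h_j$. Following~\cite{FFGL}, draw an independent copy $h'$ of $h$, and bid $h_j'+\varepsilon$ on each $j\in S$ and zero elsewhere.

If admitted, the buyer wins at least $S_1=\{j\in S:h_j'\ge h_j\}$. The set $S_2=\{j\in S:h_j\ge h_j'\}$ has the same distribution, and $S_1\cup S_2=S$. By subadditivity, his expected value is at least $v_i(t_i,S)/2$. The expected sum of his bids is at most $P(S)/2$. Hence, for some fixed bid vector, his expected value when admitted exceeds the sum of his bids by at least $u_i(t_i;P)/2>f_i/2$.

With these bids and a small positive $y$, he gets strictly positive utility within his budget. Every best response therefore has positive utility, and so uses the largest affordable $y$. He thus pays at least $\min\{b_i,f_i/2\}$. Since $b_i$ is independent of $t_i$,
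\[
R\ge\sum_i\phi_i(f_i/2)\,\Pb[u_i(t_i;P)>f_i]\ge\frac12\sum_i\phi_i(f_i)\,\Pb[u_i(t_i;P)>f_i].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
Take $G$ and $f_1,\dots,f_n$ from Lemma~\ref{lem:fees}. By the two lemmas, every equilibrium of the prorated auction with fees $f_i/2$ and increment $\varepsilon$ has revenue
\[
R\ge\frac G{12}-\frac{R+\varepsilon m}{18}.
\]
Thus $24G\le304R+16\varepsilon m$ in every equilibrium, and
\[
\Opt\le32\,\Lots+304\,\Auction+16\varepsilon m+2\eta.
\]
Letting $\varepsilon$ and $\eta$ tend to zero completes the proof.
\end{proof}

\end{document}
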